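\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,top=25mm,bottom=25mm,textwidth=165mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tG}{\widetilde{\Gamma}}

\title{Cluster integrable systems on flat orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct cluster integrable systems from consistent bipartite graphs on all five closed oriented flat two-dimensional orbifolds, with the Casimir function \(q\) equal to any root of unity.
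The Hamiltonians are Kasteleyn determinants twisted by local systems, which take over the role of the spectral parameters.
The torus with \(q=1\) gives the Goncharov--Kenyon systems.
The other four orbifolds give a system for every polygon invariant under a rotation about an integral point.
\end{abstract}

\tableofcontents

\section{Introduction}

Goncharov and Kenyon \cite{GK} attached an integrable system to every convex integral polygon.
Its phase space is the hypersurface \(q=1\) in the cluster variety of a consistent bipartite graph on a torus, where \(q\) is the product of the face variables.
Its Hamiltonians are the coefficients of the dimer partition function.
We use this result in the form given in \cite[Th.~8.10]{B}.

In this paper we relax both the condition on the surface and the condition on \(q\).
The torus can be replaced by any of its quotients by a rotation, that is, by a sphere with cone points of orders \((2,2,2,2)\), \((3,3,3)\), \((2,4,4)\) or \((2,3,6)\).
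A face containing a cone point of order \(k\) then carries \(k\) cluster variables.
The value \(q=1\) can be replaced by any root of unity.
The main result, Theorem~\ref{Th:main}, says that all assertions of the Goncharov--Kenyon theorem hold in this generality.
For instance, the graph with two vertices and three edges gives the autonomous \(q\)-Painlev\'e systems of types \(E_7^{(1)}\) and \(E_8^{(1)}\), whose quivers do not come from consistent graphs on a torus.

The extension to roots of unity on the torus follows quickly from \cite{GK} by passing to a cover.
The substantial case is the sphere.
There the additional cluster variables give \(4\), \(6\), \(7\) or \(8\) new parameters, and for generic values of them the system is not obtained from a symmetric weighting of the covering torus graph.
We therefore need another proof of commutativity.
We show that the bracket of two twisted determinants is a derivative of a Reidemeister torsion, and that this torsion is constant.

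Section~\ref{Sec:graphs} is about graphs and quivers, and Section~\ref{Sec:main} contains the Hamiltonians and the main theorem.
Commutativity is proved in Section~\ref{Sec:comm} and independence in Section~\ref{Sec:indep}.
Section~\ref{Sec:ex} deals with mutations and examples.

The closest earlier extension of the Goncharov--Kenyon class known to us is by Hamiltonian reduction \cite{BGMS}, see also \cite{KLLS}.
It covers the types \(E_7^{(1)}\) and \(E_8^{(1)}\), which were left out of the dimer construction in \cite{BGM}.
The problem of obtaining reduced systems directly from a generalized dimer model is raised in \cite{FR}.
Kasteleyn determinants twisted by local systems are studied in \cite{DKS}, \cite{KO}, and noncommutative weights on a torus in \cite{GKo}.
In our setting the dynamical weights are scalars and the local system is a spectral parameter.
Symmetric dimer models and their crossed product quivers come from \cite{INU}; cluster structures with orbifold points also appear in \cite{CS}.
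Besides \cite{GK} and \cite{INU}, the proofs use the description of certain character varieties in \cite{EOR} and the results on stable matchings in \cite{IU08}, \cite{IU15}.
These are stated where they are needed.

\section{Bipartite graphs on flat orbifolds}\label{Sec:graphs}

\subsection{Graphs and flows}
Let \(\rho\) be a rotation of the torus \(\mathbb{T}^2\) of order \(m\in\{1,2,3,4,6\}\), and let \(\mathcal{O}=\mathbb{T}^2/\langle\rho\rangle\).
For \(m>1\) this is a sphere with cone points of orders \(m_i\):
\[
\begin{array}{c|cccc}
m & 2&3&4&6\\ \hline
(m_i) & (2,2,2,2)&(3,3,3)&(2,4,4)&(2,3,6)\\
r=\sum (m_i-1) & 4&6&7&8
\end{array}
\]

\begin{Definition}
A \emph{bipartite graph on \(\mathcal{O}\)} is a bipartite graph \(\Gamma\), with equally many black and white vertices, embedded so that its faces are discs and the cone points lie inside distinct faces.
It is \emph{consistent} if its preimage \(\tG\subset\mathbb{T}^2\) is consistent in the sense of \cite[Def.~8.7]{B} and has no vertices of valency less than three.
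In this case the Newton polygon \(\Delta\) of \(\tG\) is called the Newton polygon of \(\Gamma\).
\end{Definition}

Let \(V,E,F\) be the sets of vertices, edges and faces of \(\Gamma\).
For a face \(f\), let \(2n_f\) be the number of its sides, and let \(m_f\) be the order of the cone point in it (\(m_f=1\) if there is none).
The projection \(\pi\colon\tG\to\Gamma\) is an \(m\)-fold covering, and over \(f\) there are \(m/m_f\) faces with \(2m_fn_f\) sides each.
Hence
\begin{equation}\label{eq:flat}
|V|-|E|+\sum\nolimits_f 1/m_f=0.
\end{equation}
Note also that some face has \(m_f=m\).

We orient every edge \(e=wb\) from its white end \(w\) to its black end \(b\), and denote by \(f^+(e)\) and \(f^-(e)\) the faces on its left and on its right.
A \emph{flow} is a function \(a\colon E\to\mathbb{C}\), and its divergence at \(v\) is \(\operatorname{div}_v a=\sum_{e\ni v}a(e)\).
Flows of divergence \(0\) are the cycles in \(H_1(\Gamma,\mathbb{C})\).
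Nonnegative integer flows of divergence \(1\) are the perfect matchings.
Put
\[
\partial f=\sum_{f^+(e)=f}e-\sum_{f^-(e)=f}e,\qquad
a[f]=\sum_{f^+(e)=f}a(e)+\sum_{f^-(e)=f}a(e).
\]

At each vertex \(v\) we mark one corner and denote by \(f_v\) the face containing it.
Let \(<_v\) be the counterclockwise order of the edges at \(v\), starting from this corner.
We write \(a_v^{<e}=\sum_{e'<_v e}a(e')\), and similarly \(a_v^{\le e}\).
Define
\begin{equation}\label{eq:omega}
\omega(a,a')=\frac12\sum_{v} \epsilon_v\sum_{e'<_v e}\big(a(e')a'(e)-a(e)a'(e')\big),
\end{equation}
where \(\epsilon_v=1\) for black and \(\epsilon_v=-1\) for white vertices.
On cycles this is the intersection form of the dual surface, whose faces are the zigzags (\cite{GK}, \cite[Sec.~8.4]{B}).
In particular, on cycles it does not depend on the marked corners, and its kernel is spanned by the zigzags.

\begin{Lemma}\label{Lem:omega}
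Let \(\psi=\sum_f\eta(f)\partial f\). Then for any edge \(e=wb\) and any flow \(a\) we have
\begin{gather}
\psi_w^{<e}=\eta(f^-(e))-\eta(f_w),\qquad \psi_b^{\le e}=\eta(f_b)-\eta(f^-(e)),\label{eq:partial}\\
\omega(\psi,a)=\sum\nolimits_v\eta(f_v)\operatorname{div}_va-\sum\nolimits_f\eta(f)\,a[f].\label{eq:omega face}
\end{gather}
\end{Lemma}
\begin{proof}
We have \(\psi(e)=\eta(f^+(e))-\eta(f^-(e))\).
Going counterclockwise, one crosses \(e\) from right to left near \(w\), and from left to right near \(b\).
So the sums in \eqref{eq:partial} telescope.
Since \(\psi\) is a cycle, the contribution of \(v\) to \(\omega(\psi,a)\) equals
\[
\frac{\epsilon_v}{2}\sum_{e\ni v}a(e)\big(\psi_v^{<e}+\psi_v^{\le e}\big)
=\sum_{e\ni v}a(e)\Big(\eta(f_v)-\frac{\eta(f^+(e))+\eta(f^-(e))}{2}\Big).
\]
Summing over \(v\) we get \eqref{eq:omega face}.
\end{proof}

\subsection{Phase space}
Let \(T=H^1(\Gamma,\mathbb{C}^*)\) be the torus of edge weights \(t=(t_e)\) modulo gauge transformations, with the bracket \(\{t^\gamma,t^{\gamma'}\}=\omega(\gamma,\gamma')t^{\gamma+\gamma'}\).
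By \eqref{eq:omega face}, the numbers \(\epsilon_{ff'}=\omega(\partial f,\partial f')\) form the adjacency matrix of the dual quiver, with one arrow \(f^+(e)\to f^-(e)\) for each edge.

\begin{Definition}
The quiver \(\mathcal{Q}\) has vertices \((f,j)\), where \(f\in F\) and \(1\le j\le m_f\), and adjacency matrix \(\epsilon_{(f,j),(f',j')}=\epsilon_{ff'}\).
Its cluster chart has coordinates \(X_{f,j}\) with
\(\{X_{f,j},X_{f',j'}\}=\epsilon_{ff'}X_{f,j}X_{f',j'}\).
Put
\[
q=\prod\nolimits_{f,j}X_{f,j}^{m/m_f},\qquad \mathcal{X}_\zeta=\{q=\zeta\}.
\]
\end{Definition}

Since \(\sum_f\partial f=0\), the function \(q\) is a Casimir.
One of its exponents equals \(1\), so \(\mathcal{X}_\zeta\) is irreducible.
The torus \(T\) acts on \(\mathcal{X}_\zeta\) by \(X_{f,j}\mapsto t^{\partial f}X_{f,j}\).
The orbits are Poisson subvarieties and the orbit maps are Poisson.

For \(m>1\) the cycles \(\partial f\) generate \(H_1(\Gamma,\mathbb{Z})\), and the action is free.
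Hence \(\mathcal{X}_\zeta\simeq U\times T\), where \(U\) is an \(r\)-dimensional torus whose coordinates are Casimirs.
For \(m=1\) the action is transitive with stabilizer \(H^1(\mathbb{T}^2,\mathbb{C}^*)\).
In this case we regard a function on \(T\) as a function on \(\mathcal{X}_\zeta\) in the usual way \cite[Sec.~8.4]{B}: we restrict it to the subtorus on which two zigzags with independent homology classes have weight \(1\).
This subtorus is Poisson and is a finite cover of \(\mathcal{X}_\zeta\), so for \(m=1\) we allow fractional powers of the \(X_f\).

\subsection{Consistent graphs}
Let \(\Gamma\) be consistent, and let \(I\) and \(B\) be the numbers of interior and boundary integral points of \(\Delta\).
We need the following facts about \(\tG\) (\cite{GK}, \cite{Bro}; see \cite[Th.~8.9, 8.10]{B}).
It has \(2\Area\Delta\) faces and \(B\) zigzags.
Any two matchings whose homology classes lie on the boundary of \(\Delta\) differ by a linear combination of zigzags.
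Each corner of \(\Delta\) is the class of exactly one matching.
We fix a corner \(p_0\) and denote its matching by \(D_0\).

The rotation \(\rho\) acts on the classes of matchings by an affine rotation of \(\Delta\).
Let \(g\) be the number of its orbits on the interior integral points.

\begin{Definition}
A flow \(\phi_0\) is \emph{flat} if it has divergence \(1\) and \(\phi_0[f]=n_f-1/m_f\) for all \(f\).
\end{Definition}

On a torus these are the equations for anomaly-free \(R\)-charges, see \cite{Bro}.

\begin{Lemma}\label{Lem:consistent}
Let \(\Gamma\) be consistent.
\begin{enumerate}[label=(\alph*)]
\item The flow \(\phi_0=\frac1m\pi_*D_0\) is flat.
\item The matrix \(\epsilon\) has rank \(2g\), and \(g=1+(I-1)/m\).
\item For \(m>1\) the quiver \(\mathcal{Q}\) has \(\frac2m\Area\Delta+r+2\) vertices.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let \(\tilde f\) be a face of \(\tG\).
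Two consecutive sides of \(\tilde f\) cannot both belong to \(D_0\), so \(n_{\tilde f}-D_0[\tilde f]\ge0\).
If equality holds, then every second side is in \(D_0\), and one of \(D_0\pm\partial\tilde f\) is a matching of class \(p_0\).
By uniqueness \(\partial \tilde f=0\), so this can happen only if \(\tG\) has a single face.
On the other hand, by Euler's formula the sum of \(n_{\tilde f}-D_0[\tilde f]\) over all faces equals the number of faces.
Hence every summand equals \(1\), and \((\pi_*D_0)[f]=\frac{m}{m_f}(m_fn_f-1)\).

(b) By Pick's formula, the dual surface of \(\tG\) has Euler characteristic \(B-2\Area\Delta=2-2I\).
The group \(\langle\rho\rangle\) acts freely on the zigzags, since their homology classes are nonzero.
So the dual surface of \(\Gamma\) has genus \(1+(I-1)/m\), and the rank of \(\omega\) on cycles is twice this number.
The faces and the zigzags together span \(H_1(\Gamma,\mathbb{C})\), so \(\epsilon\) has the same rank.
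Finally, let \(m>1\).
All orbits in \(\Delta\) except the center have \(m\) points, and we have seen that \(I\equiv1\pmod m\).
Therefore the center is integral and \(g=1+(I-1)/m\).

(c) We have \(|F|=2-|V|+|E|=2+\frac2m\Area\Delta\) and \(\sum m_f=|F|+r\).
\end{proof}

\section{Twisted partition functions}\label{Sec:main}

\subsection{Local systems as spectral parameters}
A local system \(x\) on \(\Gamma\) consists of vector spaces \(x_v\), \(x_e\) and an isomorphism \(x_e\to x_v\) for each end \(v\) of \(e\).
These isomorphisms will usually be omitted from formulas.
For edge weights \(t\), the \emph{twisted Kasteleyn operator}
\[
K_x(t)\colon\bigoplus\nolimits_w x_w\to\bigoplus\nolimits_b x_b
\]
is the sum over all edges \(e=wb\) of the parallel transports \(x_w\to x_b\), multiplied by \(t_e\).

From now on \(\zeta\) is a primitive \(N\)-th root of unity, \(N\geq1\), and \(n=mN\).
We call a point \(X\in\mathcal{X}_\zeta\) \emph{regular} if for each \(f\) the numbers \(X_{f,1},\dots,X_{f,m_f}\) are distinct.

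\begin{Definition}
Let \(X\) be regular.
A local system \(x\) is \emph{of type \(X\)} if it is irreducible of rank \(n\), and its counterclockwise monodromy around each face \(f\) is diagonalizable with eigenvalues \((-1)^{n_f+1}X_{f,j}\), each of multiplicity \(n/m_f\).
For such \(x\) and a flat flow \(\phi_0\) put
\begin{equation}\label{eq:H}
H_x(t)=t^{-n\phi_0}\det K_x(t).
\end{equation}
\end{Definition}

The determinant has degree \(n\) in the weights at each vertex.
So \(H_x\) is a function on \(T\), defined up to a constant factor, and we view it as a function on the orbit \(TX\).
Tensoring \(x\) with \(t\) gives a local system of type \(tX\), so this family of functions depends only on the orbit.
For a consistent graph we always take \(\phi_0\) from Lemma~\ref{Lem:consistent}.
Then \(n\phi_0\) is integral and \(H_x\) is a Laurent polynomial in \(t\).

\begin{Example}
Let \(m=N=1\).
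Local systems of type \(X\) are parametrized by \((\lambda,\mu)\in(\mathbb{C}^*)^2\), the factors \((-1)^{n_f+1}\) are the Kasteleyn signs, and \(H_x\) is the usual normalized partition function \(\mathcal{Z}(X|\lambda,\mu)\).
\end{Example}

\begin{Lemma}\label{Lem:deform}
Let \(m>1\) and let \(x\) be of type \(X\).
Then \(x\) extends to an analytic family of local systems \(x(X')\) of type \(X'\), where \(X'\) runs over a neighborhood of \(X\) in \(\mathcal{X}_\zeta\).
\end{Lemma}
\begin{proof}
A local system on \(\Gamma\) is a tuple of face monodromies \((M_f)\) with product \(1\).
For any matrices in the conjugacy classes prescribed by \(X'\), the determinant of the product is \((-1)^{n(|E|+|F|)}q^N\).
It equals \(1\), since \(|V|\), and hence \(|E|+|F|\), is even.
Consider the multiplication map from the product of the conjugacy classes to \(SL_n\).
With respect to the trace form, the annihilator in \(\mathfrak{gl}_n\) of the image of its differential at \((M_f)\) is the common centralizer of the \(M_f\).
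This centralizer consists of scalars, so the map is a submersion at \((M_f)\).
It remains to apply the implicit function theorem and to note that irreducibility is an open condition.
\end{proof}

\subsection{Main theorem}

\begin{Theorem}\label{Th:main}
Let \(m\in\{1,2,3,4,6\}\) and let \(\zeta\) be any root of unity.
\begin{enumerate}[label=(\alph*)]
\item Every convex integral polygon \(\Delta\) invariant under a lattice rotation of order \(m\) about an integral point is the Newton polygon of a consistent graph on \(\mathcal{O}\).
\end{enumerate}
Let \(\Gamma\) be any consistent graph on \(\mathcal{O}\), and let \(g\) be the number of orbits of interior integral points of its Newton polygon \(\Delta\).
\begin{enumerate}[label=(\alph*),resume]
\item The symplectic leaves of \(\mathcal{X}_\zeta\) have dimension \(2g\).
For \(m>1\) we have \(\dim\mathcal{X}_\zeta=\frac2m\Area\Delta+r+1\).
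\item For every regular \(X\in\mathcal{X}_\zeta\), the functions \(H_x\), where \(x\) runs over all local systems of type \(X\), Poisson commute on the orbit \(TX\).
\item There are Laurent polynomials \(H_1,\dots,H_g\) on \(\mathcal{X}_\zeta\) whose restrictions to a generic orbit are linear combinations of the \(H_x\), and whose Hamiltonian vector fields are independent at a generic point.
\end{enumerate}
In particular, \(H_1,\dots,H_g\) Poisson commute, are algebraically independent over the Casimir functions, and define an integrable system on \(\mathcal{X}_\zeta\).
\end{Theorem}

For \(m=1\) and \(\zeta=1\) this is the Goncharov--Kenyon theorem.
For \(m>1\) Pick's formula gives
\[
\dim\mathcal{X}_\zeta=2g+(B/m+r-1),
\]
so there are \(g\) Hamiltonians and \(B/m+r-1\) Casimirs.

\begin{proof}[Proof of (a) and (b)]
By \cite[Th.~1.1 and Sec.~3]{INU}, such a polygon is the Newton polygon of a \(\rho\)-invariant consistent graph \(\tG\) which has a \(\rho\)-invariant perfect matching; here \(\rho\) preserves the colors.
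A nontrivial rotation fixing a vertex would fix the matched edge at this vertex, which is impossible.
A rotation preserving an edge would fix both its ends.
So the action on \(\tG\) is free, and the quotient is the required graph.
Part (b) follows from Lemma~\ref{Lem:consistent}.
\end{proof}

The next two sections are devoted to (c) and (d).

\section{Poisson commutativity}\label{Sec:comm}

In this section \(m>1\).
Consistency is not needed: \(\Gamma\) is any bipartite graph on \(\mathcal{O}\) with a flat flow \(\phi_0\).

\subsection{Torsion}
Let \(x,y\) be non-isomorphic local systems of type \(X\), and let \(L=\Hom(y,x)\).
Denote by \(L^f\) the space of horizontal sections of \(L\) along the boundary of \(f\).
It is the sum of \(m_f\) spaces \(\Hom(y^{(j)},x^{(j)})\) between the eigenspaces of the two monodromies, so \(\dim L^f=n^2/m_f\).
Consider the complex
\begin{equation}\label{eq:complex}
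C_2=\bigoplus\nolimits_f L^f\xrightarrow{\ \partial_2\ }C_1=\bigoplus\nolimits_e L_e\xrightarrow{\ \partial_1\ }C_0=\bigoplus\nolimits_v L_v.
\end{equation}
An element \(h\in C_2\) has a value at each corner, and two values \(h_e^\pm\in L_e\) on each edge, coming from the faces \(f^\pm(e)\).
The differentials are
\[
(\partial_2h)_e=h_e^+-h_e^-,\qquad (\partial_1c)_b=\sum\nolimits_{e\ni b}c_e,\qquad (\partial_1c)_w=-\sum\nolimits_{e\ni w}c_e.
\]
The kernel of \(\partial_2\) is the space of morphisms \(y\to x\), and the cokernel of \(\partial_1\) is dual to the space of morphisms \(x\to y\).
Both vanish.
The Euler characteristic is zero by \eqref{eq:flat}, so the complex is exact.

The rank one local system \(\mathcal{D}=\det x\otimes\det y^*\) has trivial monodromy around all faces.
Since we are on a sphere, it has a nonzero horizontal section \(\nu\).
We have \(\det L_v=\mathcal{D}_v^{\,n}\) and \(\det L_e=\mathcal{D}_e^{\,n}\).
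All eigenspaces at \(f\) have the same dimension \(n/m_f\), so also \(\det L^f=\mathcal{D}^{\,n/m_f}\).
Thus, after we order the cells and the eigenvalues, \(\nu\) gives elements \(\vol_i\in\det C_i\).
The \emph{torsion} \(\tau(x,y)\in\mathbb{C}^*\) is defined by
\[
\partial_2(\vol_2)\wedge\widetilde{\vol}_0=\tau(x,y)\vol_1,
\]
where \(\widetilde{\vol}_0\) is the image of \(\vol_0\) under any right inverse of \(\partial_1\).
By \eqref{eq:flat} it does not depend on the choice of \(\nu\).
Hence it depends only on the isomorphism classes of \(x\) and \(y\).

\begin{Lemma}\label{Lem:tau}
For \(X\) in a dense subset of \(\mathcal{X}_\zeta\), the torsion is constant on non-isomorphic pairs of local systems of type \(X\), and its derivative along any first-order deformation of type \(X\) vanishes.
\end{Lemma}
\begin{proof}
Tensoring \(x\) and \(y\) with the same rank one local system does not change \(\tau\).
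So we may assume that the monodromy is trivial around all faces without cone points.
Then \(x\) and \(y\) are representations of the algebra with generators \(M_i\), one for each cone point, and relations
\[
\prod\nolimits_i M_i=1,\qquad \prod\nolimits_{j=1}^{m_i}(M_i-u_{ij})=0,\qquad\text{where }\prod\nolimits_{i,j}u_{ij}^{m/m_i}=\zeta .
\]
After rescaling the generators, this is the generalized double affine Hecke algebra of rank one and type \(D_4\), \(E_6\), \(E_7\) or \(E_8\) at a root of unity.
We use the following result of Etingof, Oblomkov and Rains \cite[Sec.~1, 5, 6]{EOR}, which extends \cite{Obl}.
\begin{quote}
\emph{For generic parameters this algebra is an Azumaya algebra over its center.
The spectrum \(S\) of the center is a smooth affine surface.
It is obtained from a projective del Pezzo surface by removing a triangle of lines on a cubic surface (type \(D_4\)) or an irreducible nodal curve (types \(E_6,E_7,E_8\)).}
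\end{quote}
Every invertible regular function on \(S\) is constant.
Indeed, its divisor is a principal divisor supported on the removed curve.
For an irreducible curve such a divisor is zero.
For the triangle it is zero because the intersection matrix, with \(-1\) on the diagonal and \(1\) elsewhere, is nondegenerate.

The points of \(S\) are the irreducible representations.
Since \(S\) is connected, they all have the same dimension and the same multiplicities of eigenvalues, so they are all of type \(X\).
\'Etale locally on \(S\) there is a universal representation.
Therefore \eqref{eq:complex} is locally a complex of vector bundles on \(S\times S\), exact off the diagonal, and \(\tau\) is an invertible regular function there.
The diagonal has codimension two, so \(\tau\) and \(\tau^{-1}\) extend to \(S\times S\).
Hence \(\tau\) is constant.
A first-order deformation of \((x,y)\) of type \(X\) gives a tangent vector to \(S\times S\), which proves the last claim.
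\end{proof}

\subsection{The trace formula}
Assume that \(K_x=K_x(1)\) and \(K_y=K_y(1)\) are invertible, and put \(G=K_x^{-1}\), \(G'=K_y^{-1}\).
For an edge \(e=wb\), the blocks \(G_{wb}\colon x_b\to x_w\) and \(G'_{wb}\colon y_b\to y_w\) can be viewed as endomorphisms \(A_e\) of \(x_e\) and \(A'_e\) of \(y_e\).
The diagonal blocks of the identities \(K_xG=GK_x=1\) and \(K_yG'=G'K_y=1\) give
\begin{equation}\label{eq:sumA}
\sum\nolimits_{e\ni v}A_e=1,\qquad\sum\nolimits_{e\ni v}A'_e=1\qquad\text{for all }v.
\end{equation}
The flows \(\phi_x(e)=\Tr A_e\) and \(\phi_y(e)=\Tr A'_e\) have divergence \(n\).
They are the logarithmic derivatives of the two determinants with respect to \(t_e\), so
\begin{equation}\label{eq:bracket}
\{\log H_x,\log H_y\}\big|_{t=1}=\omega(\phi_x-n\phi_0,\phi_y-n\phi_0).
\end{equation}
Define operators \(Z_e\) on \(L_e\) by \(Z_ec=A_ec-cA'_e\).
By \eqref{eq:sumA} we have \(\sum_{e\ni v}Z_e=0\).
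We use the notation for partial sums also for families of vectors or operators.
Such a sum is computed in the fiber over \(v\) and then moved to the fiber over \(e\) when needed.

An element \(a\in C_1\) can be viewed as a block matrix \(\bigoplus y_w\to\bigoplus x_b\), whose \((b,w)\) block is the sum of \(a_e\) over the edges \(e=wb\).
Define operators on \(C_1\) by
\begin{equation}\label{eq:operators}
(\Phi a)_e=(GaG')_{wb},\qquad (Jc)_e=c_w^{\le e}+c_b^{<e},\qquad (Rc)_e=c_w^{\le e}A'_e+A_ec_b^{<e},
\end{equation}
and put \(\Psi=\Phi J-R\).

\begin{Lemma}\label{Lem:Psi}
The operator \(\Psi\) has the following properties.
\begin{enumerate}[label=(\alph*)]
\item \(\Tr\Psi=\omega(\phi_x,\phi_y)\).
\item \((\partial_1\Psi c)_b=\sum_{e\ni b}Z_b^{\le e}c_e\) and \((\partial_1\Psi c)_w=\sum_{e\ni w}Z_w^{<e}c_e\).
\item \((\Psi\partial_2h)_e=Z_eh_e^+\).
\end{enumerate}
\end{Lemma}
\begin{proof}
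(a) The diagonal block of \(\Phi J\) at an edge \(e'\) is a sum of terms of two kinds.
Each edge \(e\) with \(e'\le_w e\) at the white end of \(e'\) contributes the operator \(c\mapsto A_ecA'_{e'}\).
Each edge \(e\) with \(e'<_b e\) at the black end contributes \(c\mapsto A_{e'}cA'_e\).
The trace of \(c\mapsto PcP'\) is \(\Tr P\cdot\Tr P'\), so
\[
\Tr\Phi J=\sum_w\sum_{e'\le_w e}\phi_x(e)\phi_y(e')+\sum_b\sum_{e'<_b e}\phi_x(e')\phi_y(e).
\]
We split the inner sums into symmetric and antisymmetric parts.
The antisymmetric parts add up to \(\omega(\phi_x,\phi_y)\).
The symmetric part at \(v\) is \(\frac12n^2-\frac12\epsilon_v\sum_{e\ni v}\phi_x(e)\phi_y(e)\), and these add up to \(\frac12n^2|V|\).
The diagonal block of \(R\) at \(e\) is \(c\mapsto cA'_e\), so \(\Tr R=n\sum_e\phi_y(e)=\frac12n^2|V|\).

(b) For any \(a\in C_1\) we have
\begin{align*}
(\partial_1\Phi a)_b&=(K_xGaG')_{bb}=(aG')_{bb}=\sum\nolimits_{e\ni b}a_eA'_e,\\
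(\partial_1\Phi a)_w&=-(GaG'K_y)_{ww}=-(Ga)_{ww}=-\sum\nolimits_{e\ni w}A_ea_e.
\end{align*}
Substituting \(a=Jc\) and subtracting \(\partial_1Rc\), we get
\[
(\partial_1\Psi c)_b=-\sum\nolimits_{e\ni b}Z_ec_b^{<e},\qquad (\partial_1\Psi c)_w=-\sum\nolimits_{e\ni w}Z_ec_w^{\le e}.
\]
Now change the order of summation and use \(\sum_{e\ni v}Z_e=0\).

(c) Let \(c=\partial_2h\), and let \(\sigma_v\in L_v\) be the value of \(h\) at the marked corner of \(v\).
The partial sums telescope as in Lemma~\ref{Lem:omega}:
\[
c_w^{\le e}=h_e^+-\sigma_w,\qquad c_b^{<e}=\sigma_b-h_e^+ .
\]
Hence \((Jc)_e=\sigma_b-\sigma_w\).
As a block matrix this is \(\sigma_\bullet K_y-K_x\sigma_\circ\), where \(\sigma_\bullet\) and \(\sigma_\circ\) are block diagonal with blocks \(\sigma_b\) and \(\sigma_w\).
Therefore \((\Phi Jc)_e=A_e\sigma_b-\sigma_wA'_e\).
Subtracting \((Rc)_e=(h^+_e-\sigma_w)A'_e+A_e(\sigma_b-h_e^+)\) we obtain \(A_eh_e^+-h_e^+A'_e\).
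\end{proof}

Properties (b) and (c) say that \(\Psi\) trivializes a certain deformation of the complex \eqref{eq:complex}.
This leads to the key formula.

\begin{Proposition}\label{Prop:key}
There is a deformation \((x_s,y_s)\) of \((x,y)\) over \(\mathbb{C}[s]/(s^2)\), of type \(X\), such that
\[
\omega(\phi_x-n\phi_0,\phi_y-n\phi_0)=-\frac{\mathrm{d}}{\mathrm{d}s}\log\tau(x_s,y_s).
\]
\end{Proposition}
\begin{proof}
Put \(\hat A_e=A_e-\phi_0(e)\cdot 1\), so that \(\sum_{e\ni v}\hat A_e=0\).
We define \(x_s\) by composing the isomorphisms \(x_e\to x_b\) and \(x_e\to x_w\) with
\begin{equation}\label{eq:deformation}
1+s\hat A_b^{\le e}\qquad\text{and}\qquad 1-s\hat A_w^{<e},
\end{equation}
respectively.
We define \(y_s\) in the same way using \(A'_e\).

Let us go counterclockwise around a face \(f\), through consecutive cells \(e,w,e_1,b,e_2\).
Then \(f=f^-(e)=f^+(e_1)=f^-(e_2)\).
In the cyclic order, \(e_1\) immediately precedes \(e\) at \(w\), and \(e_2\) immediately precedes \(e_1\) at \(b\).
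Hence
\[
\hat A_w^{<e}-\hat A_w^{<e_1}=\hat A_{e_1}=\hat A_b^{\le e_1}-\hat A_b^{\le e_2}.
\]
This holds also when we pass a marked corner, because the total sums vanish.
So the transport from \(e\) to \(e_1\) acquires the factor \(1-s\hat A_{e_1}\), and the transport from \(e_1\) to \(e_2\) acquires the inverse factor.
In particular, the monodromy around \(f\) based at an edge \(e\) with \(f^-(e)=f\) does not change.
Thus \(x_s\) and \(y_s\) are of type \(X\).

For \(\Hom(y_s,x_s)\) the factors are given by \eqref{eq:deformation} with \(Z\) in place of \(\hat A\).
By the above, its horizontal sections along the faces have the values \(h_e^-\) and \((1-sZ_e)h_e^+\), where \(h\in C_2\).
So we may identify the terms of the deformed complex with those of \eqref{eq:complex}, and by Lemma~\ref{Lem:Psi}(b,c) its differentials are
\[
\partial_1(1+s\Psi)\qquad\text{and}\qquad(1-s\Psi)\partial_2 .
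\]
If the elements \(\vol_i\) were kept fixed, the torsion would therefore be multiplied by \(\det(1-s\Psi)=1-s\Tr\Psi\).

It remains to find how the \(\vol_i\) change.
The flow \(\psi=\phi_x-\phi_y\) is a cycle on a sphere, so \(\psi=\sum\eta(f)\partial f\) for some \(\eta\).
The factors for \(\mathcal{D}\) are given by \eqref{eq:deformation} with \(\psi\) in place of \(\hat A\).
By \eqref{eq:partial}, the deformed \(\mathcal{D}\) has the horizontal section with values
\[
\big(1+s\eta(f_v)\big)\nu_v,\qquad\big(1+s\eta(f^-(e))\big)\nu_e .
\]
We compute \(\det L^f\) over an edge with \(f^-(e)=f\), where the eigenspaces do not move.
Then \(\vol_i\) is multiplied by \(1+s\kappa_i\), where
\[
\kappa_0=n\sum\nolimits_v\eta(f_v),\qquad \kappa_1=n\sum\nolimits_f n_f\,\eta(f),\qquad \kappa_2=n\sum\nolimits_f\eta(f)/m_f .
\]
Since \(\phi_0\) is flat, formula \eqref{eq:omega face} gives \(\kappa_0-\kappa_1+\kappa_2=n\,\omega(\psi,\phi_0)\).
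Using Lemma~\ref{Lem:Psi}(a), we conclude that
\[
\frac{\mathrm{d}}{\mathrm{d}s}\log\tau(x_s,y_s)=n\,\omega(\phi_x-\phi_y,\phi_0)-\omega(\phi_x,\phi_y)=-\omega(\phi_x-n\phi_0,\phi_y-n\phi_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(c) for \(m>1\)]
First take \(X\) as in Lemma~\ref{Lem:tau}; this condition depends only on the orbit.
If \(x\simeq y\), or if \(H_x\) or \(H_y\) is identically zero, there is nothing to prove.
Otherwise take any \(t\) with \(H_x(t)H_y(t)\neq0\) and absorb it into \(x\) and \(y\).
By \eqref{eq:bracket}, Proposition~\ref{Prop:key} and Lemma~\ref{Lem:tau}, the bracket vanishes at \(t\).
Hence it vanishes identically.
The case of arbitrary regular \(X\) follows by continuity from Lemma~\ref{Lem:deform}.
\end{proof}

\section{Coverings and independence}\label{Sec:indep}

In this section \(\Gamma\) is consistent and \(m\) is arbitrary.

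\subsection{Rational flux on the torus}
We use the standard enlargement of the period cell for a rational magnetic flux.
Let \(\Gamma'\to\tG\) be the covering with group \((\mathbb{Z}/N)^2\) obtained by multiplying both periods by \(N\).
The graph \(\Gamma'\) is consistent, since its universal cover is the same.
For a matching \(D'\) of \(\Gamma'\), we write its image in \(\tG\) as \(N^2\overline{D'}\).
Then \(\overline{D'}\) is a nonnegative flow of divergence \(1\), hence a convex combination of matchings.
It follows that the preimage of \(D_0\) is a corner matching of \(\Gamma'\).

\begin{Lemma}\label{Lem:flux}
Let \(z\) be an irreducible local system of rank \(N\) on \(\tG\) whose face monodromies are scalars with product \(\zeta\).
Then the pullback of \(z\) to \(\Gamma'\) is \(\ell^{\oplus N}\), where \(\ell\) has rank one.
For edge weights pulled back from \(\tG\) we have \(\det K_\ell=\mathrm{const}\cdot(\det K_z)^N\), with a nonzero constant.
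\end{Lemma}
\begin{proof}
The monodromies \(M_1,M_2\) along two basic cycles satisfy \(M_1M_2=\zeta^{\pm1}M_2M_1\).
By Schur's lemma \(M_1^N\) and \(M_2^N\) are scalars, so \(\pi_1(\Gamma')\) acts by scalars.
The direct image of \(\ell^{\oplus N}\) is \(\bigoplus_\chi z\otimes\chi\), where \(\chi\) runs over the characters of \((\mathbb{Z}/N)^2\).
Each summand is isomorphic to \(z\) by conjugation with some \(M_1^iM_2^j\).
Taking the direct image does not change the Kasteleyn operator.
Hence \((\det K_\ell)^N\) is proportional to \((\det K_z)^{N^2}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(c) for \(m=1\)]
Let \(x,y\) be of type \(X\), with \(K_x,K_y\) invertible, and let \(\ell_x,\ell_y\) be given by Lemma~\ref{Lem:flux}.
They have equal face monodromies, so they differ only by the spectral parameters.
The local system \(\ell_x\) is isomorphic to its translates, so the flow \(\phi_{\ell_x}\) is invariant under the covering group.
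By the lemma its image in \(\Gamma\) is \(N\phi_x\).
Hence it is the pullback of \(\phi_x/N\), and the same holds for \(y\).
The Goncharov--Kenyon theorem for \(\Gamma'\) now says that the pullbacks of \(\phi_x/N-\phi_0\) and \(\phi_y/N-\phi_0\) are \(\omega\)-orthogonal.
Pullback multiplies \(\omega\) by \(N^2\), so the bracket \eqref{eq:bracket} vanishes.
\end{proof}

\subsection{Stable matchings}
Let \(\theta\) be a rational function on the faces of \(\tG\) with zero sum.
It is \emph{generic} if \(\theta(\Sigma)=\sum_{\tilde f\in\Sigma}\theta(\tilde f)\) is nonzero for every nonempty proper set of faces \(\Sigma\).
For a matching \(D\), a set \(\Sigma\) is \emph{\(D\)-closed} if \(f^+(e)\in\Sigma\) and \(e\notin D\) imply \(f^-(e)\in\Sigma\).
The matching is \emph{\(\theta\)-stable} if \(\theta(\Sigma)>0\) for all nonempty proper \(D\)-closed sets.

\begin{Theorem}[{\cite[Sec.~6]{IU08}, \cite[Th.~1.4]{IU15}; see also \cite[Sec.~2]{BCQ}}]\label{Th:IU}
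Let \(\theta\) be generic.
Each integral point \(p\in\Delta\) is the class of a unique \(\theta\)-stable matching \(D_p\).
The moduli space \(\mathcal{M}_\theta\) of stable representations of dimension \((1,\dots,1)\) of the dimer quiver with relations is a smooth toric threefold, whose prime toric divisors \(E_p\) correspond to the rays through \((p,1)\).
An edge \(e\) gives a section of \(\mathcal{L}_{f^-(e)}\otimes\mathcal{L}_{f^+(e)}^{-1}\) with divisor \(\sum_pD_p(e)E_p\), where the \(\mathcal{L}_{\tilde f}\) are the tautological line bundles.
The sum of these line bundles is a tilting bundle.
\end{Theorem}

\begin{Lemma}\label{Lem:stable}
There is a linear functional \(\xi\) on the real flows on \(\Gamma\), and a matching \(D_p\) of \(\tG\) of class \(p\) for each integral point \(p\in\Delta\), with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If \(a\ne D_p\) is a nonnegative flow on \(\tG\) of divergence \(1\) and class \(p\), then \(\xi(\pi_*a)<\xi(\pi_*D_p)\).
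\item Let \(p_1,\dots,p_g\) represent the orbits of interior points.
Then the cycles \(\gamma_i=\pi_*(D_{p_i}-D_0)\) are linearly independent modulo the kernel of \(\omega\).
\end{enumerate}
\end{Lemma}
\begin{proof}
The values \(\xi(\partial f)\) can be any rational numbers with zero sum.
Put \(\theta(\tilde f)=\xi(\pi_*\partial\tilde f)=m_f\,\xi(\partial f)\) for \(\tilde f\) over \(f\).
For a set \(\Sigma\), the number \(\theta(\Sigma)\) vanishes for all \(\xi\) only if \(\Sigma\) contains the same fraction of the preimages of every face.
A face with \(m_f=m\) has a single preimage, so this fraction is \(0\) or \(1\).
Hence we can choose \(\xi\) such that \(\theta\) is generic.
Let \(D_p\) be the \(\theta\)-stable matchings.
Since \(\theta\) is \(\rho\)-invariant, we have \(\rho D_p=D_{\rho p}\).
Also \(D_{p_0}=D_0\).

(a) Write \(a=D_p-\sum\eta(\tilde f)\partial\tilde f\), where \(\eta\) is real and not constant.
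The condition \(a\ge0\) gives \(\eta(f^-(e))\ge\eta(f^+(e))\) for \(e\notin D_p\).
So the sets \(\{\eta\ge k\}\) are \(D_p\)-closed, and
\[
\xi(\pi_*D_p)-\xi(\pi_*a)=\int_{\mathbb{R}}\theta(\{\eta\ge k\})\,\mathrm{d}k>0 .
\]

(b) First we show that all the \(D_p\) are linearly independent.
Suppose \(\sum c_pD_p=0\).
Taking the divergence and the homology class, we get \(\sum c_p=0\) and \(\sum c_pp=0\).
So the functional \(E_p\mapsto c_p\) vanishes on the principal toric divisors and descends to \(\operatorname{Pic}\mathcal{M}_\theta\).
It vanishes on the divisor of each edge, so it takes the same value on all \(\mathcal{L}_{\tilde f}\).
We may normalize one of these bundles to be trivial, and then this value is zero.
The summands of a tilting bundle generate the Grothendieck group, and hence the Picard group.
Therefore all \(c_p\) are zero.

The kernel of \(\omega\) on \(H_1(\tG,\mathbb{C})\) is spanned by the \(B\) zigzags, whose sum is zero.
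It contains the \(B-1\) independent cycles \(D_p-D_0\), where \(p\neq p_0\) is on the boundary of \(\Delta\).
So these cycles span it, and the cycles \(D_p-D_0\) with \(p\) interior are independent modulo the kernel.
Now let \(\gamma=\sum c_i\gamma_i\) be in the kernel for \(\Gamma\).
Since \(\omega(\pi^*\gamma,\gamma')=\omega(\gamma,\pi_*\gamma')\), the cycle
\[
\pi^*\gamma=\sum\nolimits_ic_i\sum\nolimits_{k=0}^{m-1}\big(D_{\rho^kp_i}-D_{\rho^kp_0}\big)
\]
is in the kernel for \(\tG\).
The points \(\rho^kp_0\) are on the boundary and the orbits of the \(p_i\) are disjoint, so all \(c_i\) vanish.
\end{proof}

\subsection{Independence of the Hamiltonians}

\begin{proof}[Proof of Theorem~\ref{Th:main}(d)]
We first work on one special orbit and then deform it.

Choose numbers \(s_f\) with \(\prod_f s_f^{m/m_f}=\zeta\).
Using clock and shift matrices for the two basic cycles, we get an irreducible local system \(z\) of rank \(N\) on \(\tG\) with monodromy \(s_f\) around each face over \(f\).
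Let \(z(\lambda,\mu)\) be its twist by \((\lambda,\mu)\in H^1(\mathbb{T}^2,\mathbb{C}^*)\), and put \(x(\lambda,\mu)=\pi_*z(\lambda,\mu)\).

By Mackey's criterion, \(x(\lambda,\mu)\) is irreducible unless \(z(\lambda,\mu)\) is isomorphic to its image under some \(\rho^k\neq1\).
Comparing determinants, we see that this can happen only for finitely many \((\lambda,\mu)\), since \(\rho^k-1\) is nondegenerate on \(H^1(\mathbb{T}^2,\mathbb{Z})\).
The monodromy of \(x(\lambda,\mu)\) around \(f\) is a sum of block cyclic matrices whose \(m_f\)-th power is \(s_f\).
Its eigenvalues are all the \(m_f\)-th roots of \(s_f\), with equal multiplicities.
So for generic \((\lambda,\mu)\) the local system \(x(\lambda,\mu)\) is of type \(X^0\), where the numbers \((-1)^{n_f+1}X^0_{f,j}\) are these roots.
We have \(q(X^0)=\prod s_f^{m/m_f}=\zeta\).
The signs cancel here because the number of edges plus the number of faces is even, both for \(\Gamma\) and for \(\tG\).

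We have \(K_{x(\lambda,\mu)}(t)=K_{z(\lambda,\mu)}(\pi^*t)\) and \(Nn\phi_0=N^2\pi_*D_0\).
By Lemma~\ref{Lem:flux}, up to a factor independent of \(t\),
\begin{equation}\label{eq:power}
H_{x(\lambda,\mu)}(t)^N=\sum_{D'}c_{D'}\;t^{N^2\pi_*(\overline{D'}-D_0)}\,(\lambda,\mu)^{N^2[\overline{D'}-D_0]} .
\end{equation}
Here \(D'\) runs over the matchings of \(\Gamma'\), the constants \(c_{D'}\) are nonzero, and the brackets denote the homology class.

Let \(P_i(t)\) be the coefficient in \eqref{eq:power} that collects the matchings with \(\overline{D'}\) of class \(p_i\).
By interpolation, it is a linear combination of finitely many functions \(H_x^N\) with \(x\) of type \(X^0\).
The equality \(\overline{D'}=D_{p_i}\) holds for exactly one \(D'\), the preimage of \(D_{p_i}\).
So by Lemma~\ref{Lem:stable}(a), the unique monomial of \(P_i\) on which \(\xi\) is maximal is \(t^{N^2\gamma_i}\).
Along the curve \(t_e=\exp(k\,\xi(e))\), \(k\to+\infty\), the differentials \(\mathrm{d}\log P_i\in H_1(\Gamma,\mathbb{C})\) tend to \(N^2\gamma_i\).
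By Lemma~\ref{Lem:stable}(b), the Hamiltonian vector fields of \(P_1,\dots,P_g\) are independent for large \(k\).
Hence there are local systems \(x_1,\dots,x_g\) of type \(X^0\) such that the vector fields of \(H_{x_1},\dots,H_{x_g}\) are independent at some point of \(T\).

For \(m=1\) there is only one orbit.
The group \(H^1(\mathbb{T}^2,\mathbb{C}^*)\) multiplies each \(P_i\) by a character, so the point can be chosen on the subtorus used in Section~\ref{Sec:graphs}.
This finishes the proof for \(m=1\).

Let \(m>1\), and write \(\mathcal{X}_\zeta=U\times T\).
For \(u\in U\), let \(\mathcal{H}_u\subset\mathbb{C}[T]\) be the span of the functions \(H_x\) on the corresponding orbit.
The pairs consisting of a regular point and a local system of that type with trivialized fibers form an algebraic variety.
So the set of \(u\) for which \(\mathcal{H}_u\) contains \(g\) functions with generically independent vector fields is constructible.
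By Lemma~\ref{Lem:deform}, applied to \(x_1,\dots,x_g\), it contains a nonempty set open in the analytic topology.
Hence it contains a Zariski open dense subset of \(U\).

All the spaces \(\mathcal{H}_u\) lie in one finite-dimensional space of Laurent polynomials and depend constructibly on \(u\).
So on a smaller dense open subset they have a basis depending rationally on \(u\).
After clearing denominators, which are Casimirs, this basis consists of Laurent polynomials on \(\mathcal{X}_\zeta\).
We take for \(H_1,\dots,H_g\) any \(g\) of them with generically independent vector fields.
By (c) they commute on a generic orbit, and hence everywhere.
\end{proof}

\section{Mutations and examples}\label{Sec:ex}

\subsection{Laurent property}
The next statement explains why a face with a cone point should give several vertices of the quiver.

\begin{Proposition}\label{Prop:Laurent}
Let \(\Gamma\) be consistent, and assume that the boundary of a face \(f\) is a simple closed curve.
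Then each \(H_x\) remains a Laurent polynomial after the mutation at any vertex \((f,j)\).
\end{Proposition}
\begin{proof}
Let \(H^{(a)}\) be the sum of the terms \(t^\gamma\) of \(H_x\) with \(\omega(\gamma,\partial f)=a\).
By the mutation rule, we have to show that for \(a>0\) it is divisible by \((1+X_{f,j})^a\), where \(X_{f,j}\) is viewed as a function on the orbit.

By \eqref{eq:omega face} we have \(\omega(\gamma,\partial f)=\gamma[f]\).
So \(H^{(a)}\) comes from the terms of \(\det K_x\) of degree \(nn_f-n/m_f+a\) in the weights of the sides of \(f\).
These sides contribute to \(K_x\) a cyclic block \(K_f\) of size \(nn_f\), and the terms in question form a combination of minors of \(K_f\) of size \(nn_f-(n/m_f-a)\).
The kernel of \(K_f\) is the eigenspace of the monodromy around \(f\) with eigenvalue \((-1)^{n_f}\).
So on the hypersurface \(X_{f,j}=-1\) this block has corank \(n/m_f\), and the minors vanish there to order at least \(a\).
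\end{proof}

\subsection{Examples}

\begin{Example}
Let \((m_1,m_2,m_3)\) be \((3,3,3)\), \((2,4,4)\) or \((2,3,6)\).
Let \(\Gamma\) have two vertices joined by three edges \(e_1,e_2,e_3\), with the cone point of order \(m_i\) in the face opposite to \(e_i\).
Its preimages are the trivalent tilings with faces of sizes \((6,6,6)\), \((4,8,8)\) and \((4,6,12)\).
The flat flow is \(\phi_0(e_i)=1/m_i\).
It is positive, so these tilings are consistent by the \(R\)-charge criterion \cite{Boc}.
The Newton polygons are a triangle, a square and a hexagon, each with one interior point.

The quiver \(\mathcal{Q}\) is an oriented triangle whose vertices are repeated \(m_1\), \(m_2\) and \(m_3\) times.
Up to mutations, these are the \(q\)-Painlev\'e quivers with symmetry \(E_6^{(1)}\), \(E_7^{(1)}\) and \(E_8^{(1)}\) from \cite{BGM}.
If \(Y_i\) is the transport of \(x\) along \(e_i\), then
\[
H_x=\frac{\det(t_1Y_1+t_2Y_2+t_3Y_3)}{t_1^{n/m_1}\,t_2^{n/m_2}\,t_3^{n/m_3}} .
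\]
By Proposition~\ref{Prop:Laurent}, this function stays Laurent after a mutation at any vertex.
The last two quivers have \(10\) and \(11\) vertices.
They cannot come from a consistent graph on a torus, because a polygon with one interior point has \(2\Area\Delta\le9\).
\end{Example}

\begin{Example}
Let \(m=6\), and let \(\Delta\) be the hexagon of the previous example dilated \(k\) times.
Then \(\Area\Delta=3k^2\) and \(B=6k\).
We get a quiver with \(k^2+10\) vertices.
For each root of unity \(\zeta\), the phase space \(\mathcal{X}_\zeta\) has \(k+7\) Casimirs and \(1+k(k-1)/2\) Hamiltonians.
\end{Example}

\begin{Remark}
For \(m>1\) and generic parameters, the equation \(\det K_x(t)=0\), with \(t\) fixed, defines a spectral curve in the del Pezzo surface \(S\) of Lemma~\ref{Lem:tau}.
So \(S\) plays the role of the torus \((\mathbb{C}^*)^2\) of spectral parameters.
It would be interesting to compare these systems with the reductions of \cite{BGMS} in higher genus.
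\end{Remark}

\begin{Remark}
Summing the conditions \(\phi_0[f]=n_f-1/m_f\) over all faces gives \eqref{eq:flat}.
Hence flat flows exist only on orbifolds of Euler characteristic zero, and the same condition is needed for the exactness of \eqref{eq:complex}.
So the five orbifolds of Theorem~\ref{Th:main} are all the closed oriented ones to which this construction applies.
As in \cite{GK}, independence is proved here for generic values of the Casimirs.
We do not consider quantization.
\end{Remark}

\addcontentsline{toc}{section}{\refname}
\end{document}
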